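\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the two paths theorem, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A cycle in a graph is \emph{crossed} when two disjoint paths have
  their ends on it in alternating order. The ``two paths theorem''
  says that the edge-maximal graphs in which a given cycle is not
  crossed are the \emph{webs}: near triangulations of a disc with a
  clique attached to each triangle.

  We give a short proof of this theorem, for cycles of any length. The
  induction deletes one vertex of the cycle and puts its neighbours in
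  its place. A single recolouring argument shows that this creates no
  crossing. The edge-maximality of webs then follows from a parity
  argument. We use neither Menger's nor Kuratowski's theorem, and no
  decomposition theory of webs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Two paths theorem}

Given four distinct vertices $s_1,s_2,t_1,t_2$ of a graph, one may ask
for a path from $s_1$ to $t_1$ and a path from $s_2$ to $t_2$ with no
vertex in common. The graph is \emph{$2$-linked} if such paths exist
for every choice of the four vertices.

They do not exist when the graph is drawn in a disc with
$s_1,s_2,t_1,t_2$ around the boundary, nor after arbitrary graphs have
been attached to triangular faces of such a drawing. The densest
examples of this kind are called \emph{webs}, and the boundary cycle
is their \emph{frame} (Definition~\ref{def:web}). Seymour and
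Thomassen showed that there is no other obstruction.

\begin{theorem}[Two paths theorem~\cite{Seymour,Thomassen}]
  \label{thm:classical}
  A graph is edge-maximal without being $2$-linked if and only if it
  is a web with a frame of length four.
\end{theorem}

Humeau and Pous~\cite{HP} prove the theorem for a prescribed frame of
arbitrary length. A cyclic sequence $C$ of vertices is
\emph{crossless} when no two disjoint paths have ends that alternate
on it. The graph is \emph{maximally $C$-crossless} when this property
holds but is lost by adding any new edge.

\begin{theorem}[Generalised two paths theorem]
  \label{thm:main}
  For a graph $G$ and a cyclic sequence $C$ of at least three distinct
  vertices of $G$, the following are equivalent:
  \begin{itemize}
  \item $G$ is a web with frame $C$;
  \item $G$ is maximally $C$-crossless.
  \end{itemize}
\end{theorem}

Taking $C=(s_1,s_2,t_1,t_2)$ gives the usual statement with four
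prescribed terminals.

Related forms of the result are due to Jung~\cite{Jung} and
Shiloach~\cite{Shiloach}. The arguments of Seymour and Thomassen both
use Menger's theorem, and Thomassen's also uses Kuratowski's.
Robertson and Seymour~\cite{RS} treat boundaries of any length, as do
Kawarabayashi, Thomas and Wollan~\cite[Appendix]{KTW}. Their route
passes through an auxiliary configuration, the tripod, which has to be
turned into a crossing by a connectivity argument.

The proof closest to ours is that of Humeau and Pous~\cite{HP}, which
needs neither of these two theorems. When its first case, a cut along
a chord, does not apply, it takes consecutive vertices $x,y,z$ of $C$
and an extremal path $P$ from $x$ to $z$. It then applies induction to
the part beyond $P$, with all of $P$ in the new frame. The
edge-maximality of webs is established beforehand, through a study of
their decompositions and an analysis of five types of crossings.

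We keep their path $P$, but we delete only $y$, and we put only the
\emph{neighbours of $y$} in the new frame, in the order given by $P$
(Figure~\ref{fig:step}). The point that needs proof in any such
induction is that the smaller instance is crossless. To see this, we
regard a crossing as a pair of disjoint connected sets, enlarge the
sets to cover $P$, and take them as small as possible. Removing one
vertex and recolouring then yields a crossing of $C$. The path $P$ is
never rerouted, and the shape of the crossing plays no role.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=1.15,
    b/.style={circle,draw,fill=black,inner sep=1.5pt},
    w/.style={circle,draw,fill=white,inner sep=1.5pt}]
    \fill[black!12] (0.6,0.7) rectangle (5.4,1.6);
    \node at (3,1.12) {$D$};
    \draw (0,0)--(0.6,1.6)--(5.4,1.6)--(6,0);
    \draw[very thick] (0,0)--(6,0);
    \foreach \i in {1,...,5} \draw (\i,0)--(\i,0.8);
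    \foreach \i in {0,2,4,6} \draw[dashed] (3,-1.2)--(\i,0);
    \foreach \i in {0,2,4,6} \node[b] at (\i,0) {};
    \foreach \i in {1,3,5} \node[w] at (\i,0) {};
    \foreach \i in {0.6,2.2,3.8,5.4} \node[b] at (\i,1.6) {};
    \node[w,label=below:$y$] at (3,-1.2) {};
    \node[left] at (-0.05,0) {$x=p_0$};
    \node[right] at (6.05,0) {$p_3=z$};
    \node[below left] at (2.05,0) {$p_1$};
    \node[below right] at (3.95,0) {$p_2$};
    \node[above] at (3,1.6) {$B$};
    \node[below] at (3,-0.05) {$P$};
  \end{tikzpicture}
  \caption{The induction step. The frame $xyzB$ of $G$ is replaced by
    the frame of $G-y$ formed by the black vertices.}
  \label{fig:step}
\end{figure}

\subsection{Contributions}

The theorems are not new. We contribute two arguments:
\begin{itemize}
\item a lemma on deleting a frame vertex (Lemma~\ref{lem:delete}),
  from which a short induction shows that every crossless graph lies
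  in a web;
\item a proof that two webs with the same vertices and frame cannot be
  strictly nested (Proposition~\ref{prop:nested}), which gives the
  edge-maximality of webs without constructing any crossing.
\end{itemize}
The other ingredients are borrowed. The removal of parts with at most
three neighbours is classical; see for instance~\cite{KTW}. Choosing a
path so as to maximise a component of its complement is the usual way
to find non-separating paths, a subject going back to
Tutte~\cite{Tutte}. Its use around a frame vertex is taken
from~\cite{HP}, as are our terminology and the attachment of a fan,
which is a special case of their web composition. Growing paths into
connected sets is common in work on rooted minors, e.g.~\cite{FW}. The
algorithmic results of~\cite{HP} are not considered here.

\subsection{Outline}

Section~\ref{sec:defs} contains the definitions, and
Section~\ref{sec:webs} the facts we need about webs. We prove
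Theorem~\ref{thm:main} in Sections~\ref{ssec:delete}
and~\ref{ssec:completion}, and deduce Theorem~\ref{thm:classical} in
Section~\ref{ssec:classical}. Only elementary properties of plane
graphs are assumed.

\section{Definitions}
\label{sec:defs}

\subsection{Standard notations and terminology}

Graphs are finite, simple and undirected. We identify a path or a
cycle with its vertex set when convenient. A set of vertices is
\emph{connected} if it induces a connected subgraph. We write $N(K)$
for the set of \emph{neighbours} of a set $K$: the vertices outside
$K$ adjacent to some vertex of $K$. An \emph{edge extension} of $G$ is
a graph $G+e$, where $e$ joins two non-adjacent vertices of $G$.

A \emph{tuple} is a sequence $C$ of at least three distinct vertices,
considered up to rotation and reversal. Cycles are tuples, but
consecutive vertices of a tuple need not be adjacent. A
\emph{$C$-path} is a path with at least one edge which meets $C$
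exactly in its two ends.

\subsection{Generalised ribs and webs}

\begin{definition}
  \label{def:web}
  A \emph{rib} is a plane graph whose outer face is bounded by a
  cycle, its \emph{frame}, and whose triangles are exactly the
  boundaries of its inner faces.

  A \emph{web} is obtained from a rib by adding, for each triangle
  $T$, a possibly empty set $K_T$ of new vertices, and making
  $T\cup K_T$ a clique. These cliques are the \emph{cells} of the web.
  The frame of the web is that of its rib.
\end{definition}

In a rib, a frame edge lies in one triangle, any other edge lies in
two, and every vertex lies in a triangle. Every complete graph on at
least three vertices is a web, with any of its triangles as frame.

\subsection{Crossings}

Two disjoint sets \emph{alternate} on a sequence of vertices if some
subsequence of four vertices belongs alternately to one set and to the
other.

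\begin{definition}
  A \emph{crossing} of a tuple $C$ is a pair of disjoint $C$-paths
  which alternate on $C$. The tuple is \emph{crossed} if it has a
  crossing and \emph{crossless} otherwise. A graph is \emph{maximally
    $C$-crossless} if $C$ is crossless in it and crossed in each of
  its edge extensions.
\end{definition}

We use the following reformulation throughout.

\begin{lemma}
  \label{lem:sets}
  If two disjoint connected sets alternate on a tuple $C$, then $C$
  has a crossing made of two induced paths.
\end{lemma}
\begin{proof}
  The graph has two disjoint paths whose ends alternate on $C$. Take
  two of minimum total length; they are induced. If one of them had an
  inner vertex $v$ on $C$, then one of its two subpaths from $v$ to an
  end would still have ends alternating with those of the other path,
  contrary to minimality.
\end{proof}

\section{Webs}
\label{sec:webs}

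\subsection{Extending webs}

\begin{proposition}
  \label{prop:extend}
  Let $W$ be a web.
  \begin{enumerate}
  \item Every clique of $W$ with at most three vertices lies in a cell.
  \item Let $p_0\dots p_m$, with $m\ge1$, be a subpath of the frame
    which is induced in $W$. Adding a new vertex $y$ adjacent to
    $p_0,\dots,p_m$ gives a web, whose frame has $p_0yp_m$ in place of
    this subpath.
  \end{enumerate}
\end{proposition}
\begin{proof}
  A clique meeting $K_T$ lies in $T\cup K_T$, and a clique of the rib
  with at most three vertices lies in a triangle. For the second item,
  draw $y$ in the outer face of the rib so that the new inner faces
  are the triangles $yp_{i-1}p_i$. There are no other new triangles,
  since the subpath is induced.
\end{proof}

\subsection{Crossings in webs}

\begin{proposition}
  \label{prop:crossless}
  The frame of a web is crossless.
\end{proposition}
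\begin{proof}
  Otherwise it has a crossing made of induced paths. The neighbours of
  a vertex of $K_T$ are pairwise adjacent, so no such vertex is inner
  in these paths. Hence the crossing lies in the rib, and is drawn in
  the disc bounded by the frame. This contradicts the Jordan curve
  theorem.
\end{proof}

\subsection{Nested webs}

For a set $F$ of triangles of a rib, let $\partial F$ be the set of
edges lying in an odd number of members of $F$. Every vertex meets an
even number of edges of $\partial F$. If $F$ is non-empty then so is
$\partial F$: a curve from a face in $F$ to the outer face, avoiding
the vertices, has to leave $F$ across some edge. Applying this to
symmetric differences, we see that \emph{$\partial F$ determines $F$}.

\begin{lemma}
  \label{lem:four}
  In a rib, a non-empty set $K$ of vertices disjoint from the frame
  has at least four neighbours.
\end{lemma}
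\begin{proof}
  Let $F$ be the set of triangles meeting $K$. An edge with an end in
  $K$ lies in two of them, so all edges of $\partial F$ have both ends
  in $N(K)$. If $|N(K)|\le3$, then $\partial F$, being non-empty with
  even degrees, is a triangle $T$ on $N(K)$. Thus $F=\{T\}$, although
  $T$ does not meet $K$.
\end{proof}

\begin{proposition}
  \label{prop:nested}
  If a web $W$ is a spanning subgraph of a web $W'$ with the same
  frame, then $W=W'$.
\end{proposition}
\begin{proof}
  Let $R,R'$ be the ribs, and $K_T,K'_T$ the added sets. For a
  triangle $T$ of $R'$, the set $V(R)\cap K'_T$ avoids the frame and
  has all its $R$-neighbours in $T$, so it is empty by
  Lemma~\ref{lem:four}. Hence $R$ is a subgraph of $R'$. The set $F$
  of triangles of $R$ and the set $F'$ of triangles of $R'$ satisfy
  $\partial F=\partial F'$, both being the edge set of the frame. So
  $F=F'$ and $R=R'$. Finally, a vertex of $K_T$ is adjacent in $W'$ to
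  all of $T$, so it belongs to $K'_T$.
\end{proof}

\section{Two paths theorem}
\label{sec:theorem}

\subsection{Deleting a frame vertex}
\label{ssec:delete}

The next lemma is the heart of the proof. Its setting is that of
Figure~\ref{fig:step}.

\begin{lemma}
  \label{lem:delete}
  Let $C=xyzB$ be a crossless cycle of a graph $G$, where $B$ is a
  non-empty path. Suppose that the vertices of $G-y$ are partitioned
  into an induced path $P$ from $x$ to $z$ and a connected set
  $D\supseteq B$, and that all neighbours of $y$ are on $P$. List them
  as $x=p_0,p_1,\dots,p_m=z$ along $P$. Then the tuple
  $C'=p_0\dots p_mB$ is crossless in $G-y$.
\end{lemma}
\begin{proof}
  A \emph{colouring} is a pair of disjoint connected sets of $G-y$,
  its \emph{colours}, whose union contains $P$. We observe that
  \begin{quote}
    $(*)$\quad no colouring has $x$ and $z$ in one colour while the
    other colour meets both $B$ and $\{p_0,\dots,p_m\}$.
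  \end{quote}
  Indeed, adding $y$ to the second colour would give two disjoint
  connected sets alternating on $C$.

  Suppose that $C'$ is crossed. As $G-y$ is connected, we can grow the
  two paths of a crossing, one adjacent vertex at a time, into a
  colouring that covers $G-y$. The colour changes at least four times
  around $C'$. It changes at most twice along $zBx$, because $C$ is
  crossless. By $(*)$, it cannot change exactly twice along both $zBx$
  and $p_0\dots p_m$. So it changes at least three times along
  $p_0\dots p_m$; that is, the colours alternate on this sequence.

  Among all colourings that alternate on $p_0\dots p_m$, choose
  $(X,Y)$ with $X\cup Y$ minimal. Disjoint connected subsets of the
  induced path $P$ cannot alternate on it, so $X\cup Y$ meets $D$. Let
  $Q$ be a shortest path in $D$ from $B$ to $X\cup Y$, possibly a
  single vertex. Its last vertex $r$ is its only coloured one; say
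  $r\in Y$. By alternation, there are $i<j<k$ with $p_i,p_k\in X$ and
  $p_j\in Y$.

  Let $Y'$ be the component of $Y-r$ containing $p_j$. Let $X'$ be the
  union of $X$ and all other components of $Y-r$ that meet $P$. Each
  of these components is left by some edge of $P$, and the other end
  of this edge is in $X$, since $P$ is coloured and $r\notin P$. Thus
  $X'$ is connected, and $(X',Y')$ is a colouring which does not use
  $r$. By minimality, it does not alternate on $p_0\dots p_m$. As
  $p_i,p_k\in X'$ and $p_j\in Y'$, this forces $x,z\in X'$. But $r$
  has a neighbour in $Y'$, so $(X',\,Y'\cup Q)$ is a colouring, and it
  contradicts $(*)$.
\end{proof}

\subsection{Web completions}
\label{ssec:completion}

\begin{lemma}
  \label{lem:completion}
  If a tuple $C$ is crossless in a graph $G$, then $G$ is a spanning
  subgraph of a web with frame $C$.
\end{lemma}
\begin{proof}
  We use induction on $|V(G)|$. By adding edges, we may assume that
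  $G$ is maximally $C$-crossless. No crossing uses an edge between
  consecutive vertices of $C$, so $C$ is a cycle of $G$. If $|C|=3$
  then $G$ is complete, hence a web; so let $|C|\ge4$.

  \medskip\noindent
  \emph{1. We may assume that every non-empty connected set disjoint
    from $C$ has at least four neighbours.}

  Let $K$ be such a set with $|N(K)|\le3$. Suppose that $a,b\in N(K)$
  are distinct and non-adjacent. Then $G+ab$ has a crossing
  $(P_1,P_2)$, with $ab$ on $P_1$, say. The path $P_2$ contains at most
  one vertex of $N(K)$, so it avoids $K$. Thus $P_1\cup K$ and $P_2$
  are disjoint connected sets of $G$ alternating on $C$, a
  contradiction. So $N(K)$ is a clique. By induction, $G-K$ is a
  spanning subgraph of a web with frame $C$. Some cell $T\cup K_T$
  contains $N(K)$ by Proposition~\ref{prop:extend}(1), and adding $K$
  to $K_T$ gives the required web.

  \medskip\noindent
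  \emph{2. There are consecutive vertices $x,y,z$ of $C$ and a
    $C$-path from $x$ to $z$.}

  Take a shortest subpath $xyz\dots w$ of $C$ which has at least three
  vertices and whose ends are joined by a $C$-path $Q$. One exists,
  since $C$ minus an edge qualifies. Suppose that $w\ne z$. Then $xz$
  is not an edge, and a crossing in $G+xz$ provides a $C$-path $Q'$ of
  $G$ from $y$ to a vertex outside $\{x,y,z\}$. By minimality, this
  vertex is outside the subpath. So the ends of $Q$ and $Q'$
  alternate, and these paths must share an inner vertex. This gives a
  $C$-path from $y$ to $w$, contrary to minimality.

  \medskip\noindent
  \emph{3. The hypotheses of Lemma~\ref{lem:delete} hold.}

  Write $C=xyzB$. Choose a maximal connected set
  $D\subseteq V(G)\setminus\{x,y,z\}$ containing $B$ and such that
  $G-D-y$ has a path from $x$ to $z$. This is possible because $B$
  qualifies, by Step~2. Let $P$ be a shortest such path; it is
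  induced. The vertex $y$ has no neighbour in $D$, as otherwise $P$
  and $D\cup\{y\}$ would alternate on $C$. The set $N(D)$ contains $x$
  and $z$ and, by maximality of $D$, each of its vertices lies on
  \emph{every} path from $x$ to $z$ in $G-D-y$. In particular
  $N(D)\subseteq P$.

  Suppose that $G-D-N(D)-y$ has a component $K$. If $K$ had three
  neighbours in $N(D)$, a detour of $P$ through $K$ would avoid the
  middle one. So $K$ has at most two neighbours besides $y$, contrary
  to Step~1. Therefore $N(D)=P$, and the vertices of $G-y$ are
  partitioned into $P$ and $D$.

  \medskip\noindent
  \emph{4. Conclusion.}

  With the notation of Lemma~\ref{lem:delete}, the tuple
  $C'=p_0\dots p_mB$ is crossless in $G-y$. By induction, $G-y$ is a
  spanning subgraph of a web $W$ with frame $C'$. The path
  $p_0\dots p_m$ is induced in $W$: if $p_ip_k$ were an edge with
  $i<j<k$, then $\{p_i,p_k\}$ and $D\cup\{p_j\}$ would be disjoint
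  connected sets alternating on $C'$, contrary to
  Proposition~\ref{prop:crossless}. By
  Proposition~\ref{prop:extend}(2), adding $y$ to $W$ gives a web with
  frame $C$, of which $G$ is a spanning subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A maximally $C$-crossless graph is a spanning subgraph of a web with
  frame $C$ by Lemma~\ref{lem:completion}, and equals it by
  Proposition~\ref{prop:crossless}.

  Conversely, let $G$ be a web with frame $C$. Then $C$ is crossless
  in $G$ by Proposition~\ref{prop:crossless}. If it were crossless in
  an edge extension of $G$, then Lemma~\ref{lem:completion} would give
  a web with the same vertices and frame strictly containing $G$,
  contrary to Proposition~\ref{prop:nested}.
\end{proof}

\subsection{Unspecified terminals}
\label{ssec:classical}

Theorem~\ref{thm:classical} does not fix the four terminals. To deduce
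it, we must check that an edge extension of a web links \emph{all}
tuples of size four, and not only the frame. Recall that the
neighbours of a vertex in a rib, in their order around it, form a
cycle if the vertex is not on the frame. Otherwise they form a path
between its two frame neighbours. This cycle or path is induced,
because all triangles bound inner faces.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
  An edge-maximal graph which is not $2$-linked is maximally
  $C$-crossless for some tuple $C$ of size four, hence a web.
  Conversely, let $G$ be a web with frame $C=xyzw$. It is not
  $2$-linked; we show that every edge extension $G+e$ is.

  Assume first that $C$ has a chord, say $xz$. Then $G$ is the union
  of two cliques meeting in $\{x,z\}$, and $G+e$ stays connected after
  deleting any two vertices. If one of the two pairs to be linked is
  an edge, we link the other pair in the rest of the graph. Otherwise
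  neither $x$ nor $z$ is a terminal, and we link one pair through
  each.

  Assume now that $C$ has no chord. Then $G-S$ is connected whenever
  $|S|\le2$. Indeed, each component of $G-S$ meets $C$, by
  Lemma~\ref{lem:four} and because the vertices of $K_T$ are adjacent
  to all of $T$. Moreover $C-S$ lies in one component: if
  $S=\{x,z\}$, say, then the rib neighbours of $x$ form a path from
  $y$ to $w$ avoiding $S$.

  Suppose that a tuple $C'$ of size four is crossless in $G+e$, and
  let $W'$ be a web with frame $C'$ given by
  Lemma~\ref{lem:completion}. Suppose that some $a\in C'$ is not on
  $C$. Its neighbourhood in $G$ is $2$-connected: it is a clique on at
  least three vertices, or a cycle with further vertices each adjacent
  to two vertices of the cycle. The blocks of its neighbourhood in
  $W'$ are the cells containing $a$, with $a$ removed. So one such
  cell $T\cup K'_T$ contains all neighbours of $a$ in $G$. Then the two
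  vertices of $T-a$ separate $a$ from $C'-T$ in $G$, a contradiction.
  Hence $C'$ and $C$ have the same vertices. They also have the same
  cyclic order, as otherwise two edges of $C$ would form a crossing of
  $C'$. So $C$ is crossless in $G+e$, contrary to
  Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FW}
R.~Fabila-Monroy and D.~R. Wood,
\emph{Rooted $K_4$-minors},
Electron. J. Combin., 20(2) (2013), P64; arXiv:1102.3760.

\bibitem{HP}
S.~Humeau and D.~Pous,
\emph{On the two paths theorem and the two disjoint paths problem},
arXiv:2505.16431, 2025.

\bibitem{Jung}
H.~A. Jung,
\emph{Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen},
Math. Ann., 187 (1970), pp.~95--103.

\bibitem{KTW}
K.~Kawarabayashi, R.~Thomas and P.~Wollan,
\emph{A new proof of the flat wall theorem},
J. Combin. Theory Ser.~B, 129 (2018), pp.~204--238; arXiv:1207.6927.

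\bibitem{RS}
N.~Robertson and P.~D. Seymour,
\emph{Graph minors. IX. Disjoint crossed paths},
J. Combin. Theory Ser.~B, 49 (1990), pp.~40--77.

\bibitem{Seymour}
P.~D. Seymour,
\emph{Disjoint paths in graphs},
Discrete Math., 29 (1980), pp.~293--309.

\bibitem{Shiloach}
Y.~Shiloach,
\emph{A polynomial solution to the undirected two paths problem},
J. ACM, 27 (1980), pp.~445--456.

\bibitem{Thomassen}
C.~Thomassen,
\emph{$2$-linked graphs},
European J. Combin., 1 (1980), pp.~371--378.

\bibitem{Tutte}
W.~T. Tutte,
\emph{How to draw a graph},
Proc. London Math. Soc. (3), 13 (1963), pp.~743--767.

\end{thebibliography}

\end{document}
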